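\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Cantor}{2^{\N}}
\newcommand{\Baire}{\N^{\N}}
\newcommand{\Ezero}{\mathbb{E}_0}
\newcommand{\Gzero}{\mathbb{G}_0}
\newcommand{\Hzero}{\mathbb{H}_0}
\newcommand{\Coll}{\mathbb{P}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\ZFC}{\mathtt{ZFC}}
\newcommand{\cat}{\smallfrown}
\newcommand{\res}{\upharpoonright}
\newcommand{\lex}{\le_{\mathrm{lex}}}
\newcommand{\bSigma}{\mathbf{\Sigma}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\bDelta}{\mathbf{\Delta}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Antichains for analytic quasi-orders]
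  {Borel chains and large antichains for analytic quasi-orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that every analytic quasi-order either has a non-empty perfect
  antichain or is covered by $\aleph_1$ Borel chains, and obtain a similar
  dichotomy at the level of $\Ezero$. Both results are theorems of $\ZFC$.
  The bound in the first is optimal, and its analogs at the second level
  of the projective hierarchy are consistently false.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a \emph{quasi-order} on a set $X$, that is, a reflexive and
transitive relation. We write $x \equiv_R y$ when both $x \mathrel{R} y$
and $y \mathrel{R} x$ hold, and $x \perp_R y$ when neither does. A set is
an \emph{$R$-chain} if no two of its points are $\perp_R$-related, and an
\emph{$R$-antichain} if any two distinct points of it are. When $X$ is a
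Hausdorff space, we call $R$ \emph{thin} if no $R$-antichain is
homeomorphic to $\Cantor$. The \emph{analytic} sets are the continuous
images of closed subsets of $\Baire$, and the \emph{$\aleph_2$-Borel} sets
are those generated from the open sets by complements and unions of length
$\omega_1$. A \emph{reduction} of $R$ to $S$ is a map $f$ such that
$x \mathrel{R} y \iff f(x) \mathrel{S} f(y)$, and an \emph{embedding} is a
one-to-one reduction.

Harrington, Marker, and Shelah \cite{HMS} covered every thin Borel
quasi-order by countably many Borel chains, and Miller and Vidny\'anszky
\cite{MV} extended their theorem to co-analytic quasi-orders. For analytic
quasi-orders, at least $\aleph_1$ chains can be necessary: identify two
relations on $\N$ if they are isomorphic well-orders or neither is a
well-order. Burgess \cite{Burgess} showed that a thin analytic equivalence
relation never has more than $\aleph_1$ classes. The results of \cite{MV}
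on co-$\kappa$-Souslin quasi-orders (see also \cite{Foreman}), together
with Kanovei's coloring theorem \cite{Kanovei:graphs, Miller:two}, cover
every thin analytic quasi-order by $\aleph_1$ chains. However, those chains
are only $\aleph_2$-Borel, and such a set need not be a union of $\aleph_1$
Borel sets. In \S\ref{perfect}, we show that Borel chains suffice:

\begin{theorem} \label{main:perfect}
  Let $R$ be an analytic quasi-order on a Hausdorff space $X$. Then at
  least one of the following holds:
  \begin{enumerate}
    \item The space $X$ is a union of $\aleph_1$ Borel $R$-chains, on each
      of which $R$ is Borel reducible to the lexicographic order on
      $2^\theta$ for some $\theta < \omega_1$.
    \item There is an $R$-antichain homeomorphic to $\Cantor$.
  \end{enumerate}
\end{theorem}

\noindent
The alternatives are exclusive when the continuum hypothesis fails. The
theorem contains that of Burgess, and carries both the decomposition theorem
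and the representation theorem of \cite{HMS} over to analytic quasi-orders.

An equivalence relation is \emph{smooth} if it is Borel reducible to
equality on $\Cantor$, and $\Ezero$ is the relation of eventual agreement on
$\Cantor$. The first step towards Theorem \ref{main:perfect}, taken in
\S\ref{nonsmooth}, is an analytic counterpart of the theorem of \cite{MV}
on non-smooth antichains for Borel quasi-orders:

\begin{theorem} \label{main:nonsmooth}
  Let $R$ be an analytic quasi-order on a Hausdorff space $X$. Then at
  least one of the following holds:
  \begin{enumerate}
    \item The space $X$ is a union of $\aleph_1$ Borel sets on each of
      which $\equiv_R$ is smooth.
    \item There is a continuous embedding $\pi \colon \Cantor \to X$ of
      $\Ezero$ into $\equiv_R$ that sends $\Ezero$-inequivalent points to
      $\perp_R$-related points.
  \end{enumerate}
\end{theorem}

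\noindent
For equivalence relations, Hjorth and Kechris \cite{HK} proved a dichotomy
of this kind under the assumption that every real has a sharp, and Kanovei
\cite{Kanovei:Ulm} proved it in generic extensions of $L$. Kanovei
\cite{Kanovei:linear} also established related linearization theorems for
analytic quasi-orders. Theorem \ref{main:nonsmooth} needs no hypothesis on
the universe. On the other hand, it does not provide the $\bDelta^1_2$
invariants of \cite{HK}.

Both results rest on an amalgamation theorem for ill-founded models, which
we prove in \S\ref{amalgamation} and convert into a criterion for
comparability in \S\ref{interpolation}. The use of such models in the study
of thin analytic equivalence relations is due to Hjorth \cite{Hjorth}, who
built them from sharps, and to Friedman and Veli\v{c}kovi\'c \cite{FV}, who
built them from a weakly compact cardinal. When all sharps exist, our
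argument is a variant of theirs. The main new point is that when some sharp
does not exist, Jensen's covering lemma can do the same job. That case also
draws on Morley's pigeonhole argument for omitting types \cite{Morley}, and
on countable unions of constructible sets, as in Magidor \cite{Magidor}. In
\S\ref{generalizations}, we combine Theorem \ref{main:perfect} with the main
theorem of \cite{MV}, and show that it cannot be extended to $\bSigma^1_2$
or $\bPi^1_2$ quasi-orders.

Our base theory is $\ZFC$. Standard facts used without reference can be
found in \cite{Jech, Kechris}.

\section{Amalgamation} \label{amalgamation}

By a \emph{real} we mean an element of $\Cantor$. Set
$\cont = 2^{\aleph_0}$, and let $\Lambda$ be the class of limit ordinals
above $\omega$. We will often use Sierpi\'nski's theorem that every
$\bSigma^1_2$ set is a union of $\aleph_1$ Borel sets, along with the fact
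that sets of reals which are $\Sigma_1$-definable from hereditarily
countable parameters are $\bSigma^1_2$.

Given a real $a$, we say that a function $F$ on $\Cantor \times \Lambda$ is
\emph{$a$-absolute} if there is a $\Sigma_1$ formula $\varphi$ such that,
for all $x$ and $\alpha$, the value $F(x,\alpha)$ is the unique $v$
satisfying $\varphi(a,x,\alpha,v)$, and
$L[a,x] \models \varphi(a,x,\alpha,F(x,\alpha))$. This remains true when $a$
is replaced with a real that computes it. We say that $F$ is \emph{absolute}
if it is $a$-absolute for some $a$.

A \emph{system} is an absolute function assigning to each $(x,\alpha)$ a
structure
\[
  \calM_{x,\alpha} = (L_\alpha, \in, e_{x,\alpha}, P^0_{x,\alpha},
  P^1_{x,\alpha}, \ldots),
\]
where $e_{x,\alpha} \in L_\alpha$ and $P^n_{x,\alpha} \subseteq L_\alpha$.
An \emph{$n$-amalgam} of $\calM_{x,\alpha}$ and $\calM_{y,\alpha}$ is a pair
of countable structures $\calK_x$ and $\calK_y$, elementarily equivalent to
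$\calM_{x,\alpha}$ and $\calM_{y,\alpha}$ respectively, that have the same
universe and the same interpretations of $\in$, $e$, and $P^n$, whose
natural numbers are standard, and whose ordinals are ill-founded.

\begin{theorem} \label{amalgamation:main}
  For every system, $\Cantor$ is a union of $\aleph_1$ Borel sets $Y$, for
  each of which there are $\alpha < \lambda$ in $\Lambda \cap \omega_1$ and
  $e \in L_\alpha$ such that:
  \begin{enumerate}
    \item If $x \in Y$, then $e_{x,\alpha} = e$.
    \item If $n \in \N$, $x, y \in Y$, and $P^n_{x,\beta} = P^n_{y,\beta}$
      for all $\beta \in \Lambda \cap \lambda$, then $\calM_{x,\alpha}$ and
      $\calM_{y,\alpha}$ have an $n$-amalgam.
  \end{enumerate}
\end{theorem}

\begin{proof}
  It is enough to find $\bSigma^1_2$ sets $Y$ with these properties. Fix
  $a$ and $\varphi$ witnessing that the system is absolute.

  \medskip
  \noindent\emph{Case 1: Some real has no sharp.}
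  By enlarging $a$, we can assume that $a^\#$ does not exist. Jensen's
  covering lemma \cite{DJ}, relativized to $a$, then says that every set
  $Z$ of ordinals is contained in a set in $L[a]$ of cardinality
  $|Z| + \aleph_1$. The same therefore holds for subsets of any $L_\mu$.
  Let $\calC$ be the union of the classes $L[A]$ for
  $A \subseteq \omega_1$.

  \begin{lemma} \label{amalgamation:closed}
    Every countable sequence of elements of $\calC$ is in $\calC$.
  \end{lemma}

  \begin{proof}
    Given $v_k \in L[A_k]$, fix $A \subseteq \omega_1$ coding $a$ and all
    of the $A_k$, and let $\gamma_k$ be the position of $v_k$ in the
    canonical well-order of $L[A]$. Fix a set $C \in L[a]$ of ordinals
    containing every $\gamma_k$ for which there is a bijection
    $g \colon \omega_1 \to C$. Let $A' \subseteq \omega_1$ code $A$, the
    relation $\{(\xi,\zeta) \mid g(\xi) < g(\zeta)\}$, and the sequence
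    $(g^{-1}(\gamma_k))_{k \in \N}$. Then $L[A']$ contains $g$, hence
    $(\gamma_k)_{k \in \N}$, hence $(v_k)_{k \in \N}$.
  \end{proof}

  Suppose that $\Theta$ is regular and uncountable, $K \prec H_\Theta$
  contains $a$, $x$, and $\alpha$, and $\pi$ is the transitive collapse of
  $K$. As $H_\Theta \prec_{\Sigma_1} V$ and $\varphi$ is upward absolute,
  we have that
  \begin{equation} \label{condensation}
    \calM_{x,\alpha} \in K \quad \text{and} \quad
    \pi(\calM_{x,\alpha}) = \calM_{x,\pi(\alpha)}.
  \end{equation}

  Call a map $j \colon L_\alpha \to L_\beta$ \emph{$x$-elementary} if it is
  an elementary embedding of $\calM_{x,\alpha}$ into $\calM_{x,\beta}$. A
  \emph{tower} is a sequence $(\alpha_k, \gamma_k, j_k)_{k \in \N}$ such
  that $\gamma_k < \alpha_k \in \Lambda$,
  $j_k \colon L_{\alpha_k} \to L_{\alpha_{k+1}}$, and
  $\gamma_{k+1} \in j_k(\gamma_k)$. It is \emph{$x$-elementary} if each
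  $j_k$ is.

  \begin{lemma} \label{amalgamation:tower}
    There is a tower in $\calC$ that is $x$-elementary for every real $x$.
  \end{lemma}

  \begin{proof}
    Call a map \emph{good} if it is in $\calC$ and is $x$-elementary for
    every $x$. Set $\mu = (2^\cont)^+$. We first check that every set
    $Z \subseteq L_\mu$ of cardinality at most $\cont$ is contained in the
    range of a good map $\sigma \colon L_\alpha \to L_\mu$ with
    $\alpha < \cont^+$. Use covering to build an increasing sequence of
    models $K_k \prec H_{\mu^+}$ of cardinality $\cont$ and sets
    $C_k \in L[a]$ such that $\Cantor \cup Z \cup \{\mu\} \subseteq K_0$ and
    \[
      K_k \cap L_\mu \subseteq C_k \subseteq K_{k+1} \cap L_\mu.
    \]
    Set $K = \bigcup_k K_k$. By Lemma \ref{amalgamation:closed}, the set
    $K \cap L_\mu = \bigcup_k C_k$ is in $\calC$, thus so is the inverse
    $\sigma$ of its transitive collapse. As $K$ contains every real,
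    (\ref{condensation}) ensures that $\sigma$ is good.

    Say that a pair $(\alpha,\gamma)$ with $\gamma < \alpha < \cont^+$ is
    \emph{unbounded} if the ordinals $\sigma(\gamma)$, for good maps
    $\sigma \colon L_\alpha \to L_\mu$, are cofinal in $\mu$. There are
    fewer than $\mu$ pairs and $\mu$ is regular, so the previous paragraph
    yields an unbounded pair.

    Suppose that $(\alpha,\gamma)$ is unbounded. For each $\zeta < \mu$,
    choose a good $\sigma \colon L_\alpha \to L_\mu$ with
    $\sigma(\gamma) > \zeta$, and a good
    $\rho \colon L_{\alpha'} \to L_\mu$, with $\alpha' < \cont^+$, whose
    range contains $\zeta$ and includes the range of $\sigma$. Set
    $\gamma' = \rho^{-1}(\zeta)$ and $j = \rho^{-1} \circ \sigma$. Then $j$
    is good and $\gamma' < j(\gamma)$. There are at most $2^\cont$ triples
    $(\alpha',\gamma',j)$, so one of them occurs for cofinally many
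    $\zeta$, in which case $(\alpha',\gamma')$ is unbounded. Iterating this
    step produces a tower of good maps, which is in $\calC$ by Lemma
    \ref{amalgamation:closed}.
  \end{proof}

  Fix such a tower $\tau$, as well as $A \subseteq \omega_1$ and $\eta$
  with $\tau \in L_\eta[A]$. Given a real $x$, take a large regular
  $\Theta$ and a countable $K \prec H_\Theta$ containing $a$, $x$, $\tau$,
  $A$, and $\eta$, and let $\pi$ be its collapse. By (\ref{condensation}),
  $\pi(\tau)$ is a hereditarily countable $x$-elementary tower. It belongs
  to the set
  \[
    \textstyle \bigcup_{\delta, \nu < \omega_1} L_\nu[A \cap \delta],
  \]
  which has cardinality $\aleph_1$ and does not depend on $x$.

  For each tower $(\alpha_k,\gamma_k,j_k)_{k \in \N}$ in this set and each
  $e \in L_{\alpha_0}$, let $Y$ be the $\bSigma^1_2$ set of reals $x$ for
  which the tower is $x$-elementary and $e_{x,\alpha_0} = e$. These
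  $\aleph_1$ sets cover $\Cantor$. Set $\alpha = \alpha_0$, and fix
  $\lambda \in \Lambda \cap \omega_1$ above every $\alpha_k$. If $n$, $x$,
  and $y$ are as in (2), then the direct limits of
  $(\calM_{x,\alpha_k})_{k \in \N}$ and $(\calM_{y,\alpha_k})_{k \in \N}$
  along the maps $j_k$ agree on $\in$, $e$, and $P^n$. Their natural numbers
  are standard, and the images of the $\gamma_k$ form a descending sequence
  of ordinals. So they constitute an $n$-amalgam.

  \medskip
  \noindent\emph{Case 2: Every real has a sharp.}
  Set $U^n_x = \{(\beta,v) \mid \beta \in \Lambda \text{ and } v \in
  P^n_{x,\beta}\}$. Given $\alpha < \lambda$ in $\Lambda \cap \omega_1$ and
  $e \in L_\alpha$, let $Y$ be the $\bSigma^1_2$ set of reals $x$ for which
  $e_{x,\alpha} = e$ and $M_x = L_\lambda[a,x]$ is a model of $\ZFC$
  satisfying the following:
  \begin{enumerate}
    \item[(i)] $\forall \beta \in \Lambda \ \exists v \
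      \varphi(a,x,\beta,v)$.
    \item[(ii)] The ordinal $\alpha$ is inaccessible and has the tree
      property.
    \item[(iii)] For all $n \in \N$, every function
      $t \colon \alpha \to L_\alpha$ whose proper initial segments are in
      $L[U^n_x]$ is itself in $L[U^n_x]$.
  \end{enumerate}
  Note that (i) ensures that $M_x$ computes $\calM_{x,\beta}$ correctly for
  $\beta \in \Lambda \cap \lambda$.

  To see that these $\aleph_1$ sets cover $\Cantor$, let $\alpha < \lambda$
  be the first two Silver indiscernibles for $L[a,x]$. They are countable,
  $L_\lambda[a,x] \prec L[a,x]$, and (i) and (ii) hold in $L[a,x]$. There is
  also an elementary embedding $j \colon L[a,x] \to L[a,x]$ with critical
  point $\alpha$. If $t \in L[a,x]$ is as in (iii), then the proper initial
  segments of $j(t)$ are in $L[U^n_x]$, because this class is definable in
  $L[a,x]$ from $a$, $x$, and $n$. As $t = j(t) \res \alpha$, it follows
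  that (iii) holds as well.

  Suppose now that $n$, $x$, and $y$ are as in (2). Then
  $W = L_\lambda[U^n_x] = L_\lambda[U^n_y]$ is an inner model of both $M_x$
  and $M_y$, and contains $\calB = (L_\alpha, \in, e, P^n_{x,\alpha})$. By
  recursion on $\gamma < \alpha$, define equivalence relations
  $\sim_\gamma$ on finite tuples from $L_\alpha$ as follows. Two tuples $c$
  and $c'$ of the same length are $\sim_\gamma$-related if:
  \begin{itemize}
    \item they satisfy the same atomic formulas in $\calB$,
    \item $c_i \cap \gamma = c'_i \cap \gamma$ for all $i$, and
    \item for all $\delta < \gamma$, every one-point extension of either
      is $\sim_\delta$-related to a one-point extension of the other.
  \end{itemize}
  The sequence of these relations is in $W$, and they become finer as
  $\gamma$ increases. By induction on $\gamma$, they are preserved under
  passage to corresponding subtuples, and (ii) ensures that each has fewer
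  than $\alpha$ classes in the sense of $M_x$ and of $M_y$.

  An \emph{$m$-thread} is a function $t \colon \alpha \to (L_\alpha)^m$ in
  $W$ such that $t(\gamma)$ is $<_L$-least in its $\sim_\gamma$-class and
  $t(\delta) \sim_\delta t(\gamma)$ for all $\delta < \gamma < \alpha$. If
  a function in $M_x$ or $M_y$ has the latter two properties, then
  $t \res \gamma$ can be computed in $W$ from $t(\gamma)$, so $t$ is a
  thread by (iii). A set $Z \subseteq (L_\alpha)^m$ is \emph{$t$-large} if
  it meets the $\sim_\gamma$-class of $t(\gamma)$ for all $\gamma < \alpha$.
  A \emph{condition} is a triple $(t, Z_x, Z_y)$, where $t$ is a thread and
  $Z_x \in M_x$ and $Z_y \in M_y$ are $t$-large. We use two operations on
  conditions, as well as their analogs with $x$ and $y$ interchanged.

  \emph{Shrinking.} If $Z_x$ is the union of an $\omega$-sequence of sets
  that belongs to $M_x$, then one of these sets is $t$-large, since
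  $\alpha$ is regular in $M_x$. We can replace $Z_x$ with this set.

  \emph{Lengthening.} Suppose that $Z \subseteq Z_x \times L_\alpha$ is in
  $M_x$, and that $M_x$ contains a sequence
  $(c^\gamma, d^\gamma)_{\gamma < \alpha}$ of elements of $Z$ with
  $c^\gamma \sim_\gamma t(\gamma)$. Consider the tree whose $\delta$th level
  consists of the $\sim_\delta$-classes that contain $(c^\gamma,d^\gamma)$
  for unboundedly many $\gamma$. In $M_x$, its levels are non-empty and
  have cardinality below $\alpha$, so it has a cofinal branch. We obtain an
  $(m+1)$-thread $t'$ such that for all $\delta < \alpha$, there exists
  $\gamma \ge \delta$ with $t'(\delta) \sim_\delta (c^\gamma,d^\gamma)$.
  Then $Z$ is $t'$-large and $t'(\delta) \res m \sim_\delta t(\delta)$. The
  set $Z_y \times L_\alpha$ is also $t'$-large: given $\delta$, there exists
  $c \in Z_y$ with $c \sim_{\delta+1} t'(\delta+1) \res m$, and therefore
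  $d$ with $(c,d) \sim_\delta t'(\delta+1) \sim_\delta t'(\delta)$. So we
  can pass to $(t', Z, Z_y \times L_\alpha)$.

  Shrinking allows us to decide whether a given formula holds in
  $\calM_{x,\alpha}$ of the tuples in $Z_x$. It also allows us to ensure
  that a given coordinate of these tuples is either a fixed natural number
  or never a natural number. Lengthening with
  \[
    Z = \{(c,d) \in Z_x \times L_\alpha \mid \calM_{x,\alpha} \models
    (\exists w \, \psi(c,w)) \to \psi(c,d)\}
  \]
  adds a witness for a given formula $\psi$.

  Call a coordinate $i$ \emph{high} if $c_i$ is an ordinal for all
  $c \in Z_x$ and $\gamma \subseteq t(\gamma)_i$ for all $\gamma < \alpha$.
  All of our operations preserve this property. Lengthening with
  $d^\gamma = \gamma$ and $Z = Z_x \times \alpha$ adds a high coordinate. If
  $i$ is high, then we can choose $c^\gamma \in Z_x$ with
  $c^\gamma \sim_{\gamma+1} t(\gamma+1)$, so that $\gamma \in c^\gamma_i$.
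  Lengthening with $d^\gamma = \gamma$ and
  $Z = \{(c,d) \mid c \in Z_x \text{ and } d \in c_i\}$ then adds a high
  coordinate below the $i$th.

  Starting from the condition of length zero, build an $\omega$-sequence of
  conditions that carries out all of the tasks in the penultimate paragraph
  for both $x$ and $y$, and adds an infinite descending sequence of high
  coordinates. Let $T_x$ be the set of formulas in the variables
  $v_0, v_1, \ldots$ that hold in $\calM_{x,\alpha}$ of all tuples in some
  $Z_x$ along the sequence, and define $T_y$ similarly. These are complete
  Henkin theories. They agree on the atomic formulas of $\calB$, since
  $Z_x$ and $Z_y$ always meet the $\sim_0$-class of $t(0)$. Their term
  models therefore form an $n$-amalgam.
\end{proof}

\section{Interpolation} \label{interpolation}

Suppose that $R$ is an analytic quasi-order on $\Cantor$. Fix a tree $T$ on
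$2 \times 2 \times \N$ such that $x \mathrel{R} y$ if and only if
\[
  T(x,y) = \{s \in \N^{<\N} \mid (x \res |s|, y \res |s|, s) \in T\}
\]
has an infinite branch. Recursively define $T^\beta(x,y)$ as the set of
$s \in T(x,y)$ that have an immediate successor in $T^\gamma(x,y)$ for each
$\gamma < \beta$. Write $x \mathrel{R_\alpha} y$ if
$\emptyset \in T^\beta(x,y)$ for all $\beta < \alpha$. Then
$R \subseteq R_\alpha$, and $R_\alpha$ is Borel when $\alpha$ is countable.

Let $\Vdash_\alpha$ be the forcing relation of the collapse
$\Coll_\alpha = \alpha^{<\N}$. We take names for reals, including Borel
codes, to be subsets of $\Coll_\alpha \times \N$. A \emph{sequence name} is
a set $\dot{z} \subseteq \Coll_\alpha \times \N \times \N$. It names the
sequence of reals whose $k$th term has value $1$ at $l$ exactly when
$(q,k,l) \in \dot{z}$ for some $q$ in the generic filter.

Suppose that $\psi$ is a $\Pi^1_1$ or $\Sigma^1_1$ statement about such
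names, ground model reals, and the generic code for $\alpha$. By
Mostowski's absoluteness theorem, $q \Vdash_\alpha \psi$ has the same truth
value in $V$ as in every transitive model of $\ZFC^-$ containing the
parameters. Below, we define functions of $(x,\alpha)$ by forming sets from
such forcing statements, and by choosing the least conditions, or the least
names in some $L[a,u]$, that satisfy them. Here $u \in L[a,x]$ has been
defined at an earlier step. Provided that the required names exist, these
functions are $a$-absolute. Indeed, the $\Sigma_1$ formula says that some
transitive model of $\ZFC^-$ completes the construction with output $v$,
and $L_\Theta[a,x]$ is such a model for all large regular $\Theta$.

\begin{proposition} \label{interpolation:main}
  Suppose that an absolute function assigns to each $(x,\alpha)$ a
  condition $p_{x,\alpha} \in \Coll_\alpha$ and sequence names
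  $\dot{z}^n_{x,\alpha}$ for $n \in \N$. Then $\Cantor$ is a union of
  $\aleph_1$ Borel sets $Y$, for each of which there are $\alpha < \lambda$
  in $\Lambda \cap \omega_1$ and $p \in \Coll_\alpha$ such that
  $p_{x,\alpha} = p$ for all $x \in Y$, and $x \mathrel{R} y$ whenever
  $x, y \in Y$ and the following hold for some $n \in \N$:
  \begin{enumerate}
    \item[(a)] $\dot{z}^n_{x,\beta} = \dot{z}^n_{y,\beta}$ for all
      $\beta \in \Lambda \cap \lambda$.
    \item[(b)] $p \Vdash_\alpha \exists k \ x \mathrel{R_\alpha}
      \dot{z}^n_{x,\alpha}(k)$.
    \item[(c)] $p \Vdash_\alpha \forall k \ \dot{z}^n_{y,\alpha}(k)
      \mathrel{R_\alpha} y$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Apply Theorem \ref{amalgamation:main} to the system given by
  $e_{x,\alpha} = p_{x,\alpha}$, $P^{3n}_{x,\alpha} = \dot{z}^n_{x,\alpha}$,
  and
  \begin{align*}
    P^{3n+1}_{x,\alpha} & = \{(q,k,s,\beta) \mid \beta < \alpha \text{ and }
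      q \Vdash_\alpha s \in T^\beta(x, \dot{z}^n_{x,\alpha}(k))\}, \\
    P^{3n+2}_{x,\alpha} & = \{(q,k,s,\beta) \mid \beta < \alpha \text{ and }
      q \Vdash_\alpha s \in T^\beta(\dot{z}^n_{x,\alpha}(k), x)\}.
  \end{align*}
  Suppose that $x, y \in Y$ satisfy (a)--(c), and fix a $3n$-amalgam
  $(\calK_x, \calK_y)$. The two structures have the same poset of finite
  sequences of ordinals. Fix a filter $G$ on this poset that contains $e$
  and meets every dense set definable with parameters in either structure.
  Define reals $z_k$ by setting $z_k(l) = 1$ exactly when $(q,k,l)$ is in
  the common predicate $P^{3n}$ for some $q \in G$.

  Suppose that $q \in G$ and $(q,k,s,\beta) \in P^{3n+1}$ in $\calK_x$. As
  the natural numbers of $\calK_x$ are standard, so are $k$ and $s$. We make
  two observations.

  First, $s \in T(x,z_k)$. Indeed, in $\calM_{x,\alpha}$, whenever
  $(q,k,s,\beta) \in P^{3n+1}$, there are densely many conditions below $q$
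  that decide $\dot{z}^n_{x,\alpha}(k) \res |s|$ to be one of the finitely
  many $w$ with $(x \res |s|, w, s) \in T$. For fixed $k$ and $s$, this is a
  first-order sentence, in which these $w$ are listed explicitly. So it
  holds in $\calK_x$, and we can appeal to genericity.

  Second, for each ordinal $\gamma < \beta$ of $\calK_x$, there are
  $q' \in G$ and $l \in \N$ with $(q',k,s \cat (l),\gamma) \in P^{3n+1}$.
  Again, the corresponding density statement is first order and holds in
  $\calM_{x,\alpha}$.

  By (b), elementarity, and genericity, there are $q \in G$ and $k \in \N$
  such that $(q,k,\emptyset,\beta) \in P^{3n+1}$ for all ordinals $\beta$ of
  $\calK_x$. Applying our observations along a descending sequence of
  ordinals produces an infinite branch through $T(x,z_k)$, so
  $x \mathrel{R} z_k$. The same argument, using (c) and the predicate
  $P^{3n+2}$ of $\calK_y$, shows that $z_k \mathrel{R} y$. Transitivity now
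  gives $x \mathrel{R} y$.
\end{proof}

\section{Non-smooth antichains} \label{nonsmooth}

Every comeager set $C \subseteq \Cantor$ contains the image of a continuous
embedding of $\Ezero$ into itself, namely
$c \mapsto u_0 \cat (c(0)) \cat u_1 \cat (c(1)) \cat \cdots$ for suitable
$u_n \in 2^{<\N}$. We first use this to dispose of general spaces.

\begin{lemma} \label{nonsmooth:transfer}
  Each of Theorems \ref{main:perfect} and \ref{main:nonsmooth} follows from
  its special case in which $X = \Cantor$.
\end{lemma}

\begin{proof}
  We can assume that $X$ is non-empty. Being a projection of $R$, it is
  analytic, so there is a continuous surjection $\phi \colon \Baire \to X$.
  As $X \times X$ is hereditarily Lindel\"of, countably many open sets
  separate the points of $X$, so there is a Borel injection
  $\iota \colon X \to \Cantor$. The sets $\iota(X)$ and
  $(\iota \times \iota)(R)$ are analytic, so $\iota(X)$ is a union of
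  $\aleph_1$ Borel sets, each of which is a singleton or Borel isomorphic
  to $\Cantor$. If condition (1) holds on each of these, then it pulls back
  to $X$.

  Otherwise, there is a Borel injection $\pi \colon \Cantor \to \iota(X)$
  that, apart from continuity, witnesses condition (2) for
  $(\iota \times \iota)(R)$. The Jankov--von Neumann theorem gives a Baire
  measurable $\rho \colon \Cantor \to \Baire$ with
  $\iota \circ \phi \circ \rho = \pi$, and $\rho$ is continuous on a
  comeager set. Composing $\phi \circ \rho$ with a continuous embedding of
  $\Ezero$ into this set yields condition (2) for $R$.
\end{proof}

From now on, $R$, $T$, and $R_\alpha$ are as in \S\ref{interpolation}.

\begin{lemma} \label{nonsmooth:absolute}
  Condition (2) of Theorem \ref{main:nonsmooth} is equivalent to a
  $\Sigma^1_2$ statement about $T$.
\end{lemma}

\begin{proof}
  Consider the statement that there are $\pi$ as in (2) and a Borel map
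  $w \colon \Ezero \to \Baire$ such that $w(c,d)$ is always a branch
  through $T(\pi(c),\pi(d))$. This is $\Sigma^1_2$, since in the presence of
  $w$ the remaining requirements on $\pi$ are $\Pi^1_1$. Conversely,
  suppose that $\pi$ is as in (2). For each of the countably many maps $g$
  that flip a fixed finite set of coordinates, there is a Baire measurable
  choice of a branch through $T(\pi(c),\pi(g(c)))$. All of these choices
  are continuous on a single comeager set, so we need only compose $\pi$
  with a continuous embedding of $\Ezero$ into that set.
\end{proof}

Write $\calN_s$ for the set of reals extending $s \in 2^{<\N}$. Fix
$s_n \in 2^{2n}$ and $t_{0,n}, t_{1,n} \in 2^{2n+1}$ such that every finite
binary sequence is extended by some $s_n$, and every pair of such sequences
is extended by some $(t_{0,n}, t_{1,n})$. Let $\Gzero$ be the graph whose
edges join $s_n \cat (0) \cat c$ to $s_n \cat (1) \cat c$, and let $\Hzero$
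be the graph whose edges join $t_{0,n} \cat (0) \cat c$ to
$t_{1,n} \cat (1) \cat c$. Miller's $(\Gzero,\Hzero)$ dichotomy
\cite{Miller} says that if $G$ is an analytic graph and $E$ is an analytic
equivalence relation on $\Cantor$, then either there is a smooth equivalence
relation $F \supseteq E$ for which $F \cap G$ has a Borel $\N$-coloring, or
there is a continuous map $\phi \colon \Cantor \to \Cantor$ sending $\Gzero$
into $G$ and $\Hzero$ into $E$. The following consequence is obtained by
category arguments like those of \cite{Miller} and \cite[\S2]{MV}.

\begin{lemma} \label{nonsmooth:local}
  Suppose that condition (2) of Theorem \ref{main:nonsmooth} fails and
  $D \supseteq R$ is Borel. Then there are a Borel map
  $f \colon \Cantor \to \Cantor$ that is constant on $\equiv_R$-classes and
  Borel sets $B_k$, for $k \in \N$, that cover $\Cantor$, such that
  $x \mathrel{D} y$ whenever $x, y \in B_k$ and $f(x) = f(y)$.
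\end{lemma}

\begin{proof}
  If not, then the dichotomy, applied to $\equiv_R$ and the complement of
  $D \cap D^{-1}$, yields a continuous map $\phi$ for which the analytic
  quasi-order $S = (\phi \times \phi)^{-1}(R)$ has the property that
  $\equiv_S$ includes $\Hzero$ and is disjoint from $\Gzero$. Every
  non-meager set with the Baire property contains a $\Gzero$-edge, so the
  classes of $\equiv_S$ are meager, thus $\equiv_S$ is meager by the
  Kuratowski--Ulam theorem.

  If $S$ is non-meager, then it is comeager in some
  $\calN_{t_{0,n} \cat (0)} \times \calN_{t_{1,n} \cat (1)}$. As
  $\Hzero \subseteq {\equiv_S}$, it is then comeager in
  $\calN_{t_{0,n} \cat (0)} \times \calN_{t_{0,n} \cat (0)}$, hence so is
  $\equiv_S$, which is impossible. Therefore $\perp_S$ is comeager.

  Fix a decreasing sequence of symmetric dense open sets $V_n$ whose
  intersection is contained in $\perp_S$, with $\phi(c) \neq \phi(d)$ for
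  all $(c,d) \in V_0$. Recursively choose $u_{0,n}, u_{1,n} \in 2^{<\N}$ of
  the same positive length so that the maps
  $\psi_n(s) = u_{s(0),0} \cat \cdots \cat u_{s(n-1),n-1}$ satisfy:
  \begin{itemize}
    \item $\calN_{\psi_{n+1}(s \cat (0))} \times
      \calN_{\psi_{n+1}(t \cat (1))} \subseteq V_n$ for all $s, t \in 2^n$.
    \item There exists $m$ such that
      $\psi_{n+1}((0)^n \cat (i)) = t_{i,m} \cat (i)$ for both $i < 2$.
  \end{itemize}
  Set $\psi(c) = \bigcup_n \psi_n(c \res n)$. The second requirement and
  induction on $n$ show that $\psi_n(s) \cat c \equiv_S \psi_n(t) \cat c$
  for all $s, t \in 2^n$ and $c \in \Cantor$, so $\psi$ sends $\Ezero$ into
  $\equiv_S$. The first ensures that $\phi \circ \psi$ is injective and
  that $\psi$ sends the complement of $\Ezero$ into $\perp_S$. So
  $\phi \circ \psi$ witnesses condition (2), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:nonsmooth}]
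  Suppose that $X = \Cantor$ and condition (2) fails, and fix a real $a$
  coding $T$. By Lemma \ref{nonsmooth:absolute} and Shoenfield's
  absoluteness theorem, in every $\Coll_\alpha$-extension of $L[a]$, the
  tree $T$ defines a quasi-order for which (2) fails. There $R_\alpha$ is
  Borel, so Lemma \ref{nonsmooth:local} applies with $D = R_\alpha$. Let
  $(\dot{f}_\alpha, (\dot{B}_{\alpha,k})_{k \in \N})$ be the least names in
  $L[a]$ for Borel codes that are forced to satisfy its conclusion. As that
  conclusion is $\Pi^1_1$, it is also forced over $V$.

  Given a real $x$, let $p_{x,\alpha}$ be the $<_L$-least condition $p$ for
  which there exists $k$ with $p \Vdash_\alpha x \in \dot{B}_{\alpha,k}$,
  and set
  \[
    u_{x,\alpha} = \{(q,l) \mid q \Vdash_\alpha \dot{f}_\alpha(x)(l) = 1\}.
  \]
  This is a name for $\dot{f}_\alpha(x)$, and it depends only on $\alpha$
  and the $\equiv_R$-class of $x$. Let $\dot{z}^k_{x,\alpha}$ be the least
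  sequence name in $L[a,u_{x,\alpha}]$ for which the following $\Pi^1_1$
  statement is forced: if $\dot{f}_\alpha$ sends some point of
  $\dot{B}_{\alpha,k}$ to the real named by $u_{x,\alpha}$, then every term
  of the sequence is such a point. This name depends on $x$ only through
  $u_{x,\alpha}$.

  Apply Proposition \ref{interpolation:main}, and let $Y$ be one of the
  resulting sets, with associated $\alpha$, $\lambda$, and $p$. Then $Y$ is
  the union of the $\bSigma^1_2$ sets
  $Y_k = \{x \in Y \mid p \Vdash_\alpha x \in \dot{B}_{\alpha,k}\}$. Set
  $h(x) = (u_{x,\beta})_{\beta \in \Lambda \cap \lambda}$, which we can view
  as a real since $\lambda$ is countable.

  Suppose that $x, y \in Y_k$ and $h(x) = h(y)$. Then (a) holds with
  $n = k$. Moreover, $p$ forces that $x$, $y$, and all terms of
  $\dot{z}^k_{x,\alpha}$ lie in $\dot{B}_{\alpha,k}$ and have the same image
  under $\dot{f}_\alpha$, so (b) and (c) hold too. Hence $x \mathrel{R} y$,
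  and $x \equiv_R y$ by symmetry. It follows that $h \res Y_k$ reduces
  $\equiv_R$ to equality. Its graph is $\bSigma^1_2$, thus a union of
  $\aleph_1$ Borel sets, and each of these is the graph of a Borel function
  on a Borel set by the Lusin--Souslin theorem. This gives condition (1).
\end{proof}

\section{Perfect antichains} \label{perfect}

We need two facts from \cite[Theorems 3.1 and 5.1]{HMS} about a thin Borel
quasi-order $S$ on $\Cantor$ (see \cite[Theorem 1.1]{Kanovei:thin} for this
formulation):
\begin{enumerate}
  \item[(A)] There are $\theta < \omega_1$ and a Borel map
    $f \colon \Cantor \to 2^\theta$ such that
    $x \mathrel{S} y \implies f(x) \lex f(y)$ and
    $f(x) = f(y) \implies x \equiv_S y$.
  \item[(B)] Countably many Borel $S$-chains cover $\Cantor$.
\end{enumerate}
We also need a standard reflection argument, which goes back to Burgess
\cite{Burgess:reflection}:

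\begin{lemma} \label{perfect:reflection}
  Suppose that $C \supseteq {\equiv_R}$ and $D \supseteq R$ are Borel. Then
  there is a Borel quasi-order $S$ such that $R \subseteq S \subseteq D$ and
  ${\equiv_S} \subseteq C$.
\end{lemma}

\begin{proof}
  Call a binary relation \emph{small} if the quasi-order $Q$ that it
  generates satisfies $Q \subseteq D$ and ${\equiv_Q} \subseteq C$. This
  property is $\bPi^1_1$ on $\bSigma^1_1$, so the first reflection theorem
  \cite[Theorem 35.10]{Kechris} ensures that every small analytic set is
  contained in a small Borel set. Recursively choose small Borel sets $S_k$
  such that $R \subseteq S_0$ and $S_{k+1}$ includes the quasi-order
  generated by $S_k$, and set $S = \bigcup_k S_k$.
\end{proof}

Note that if $R$ is thin, then so is every quasi-order that includes it.

\begin{proof}[Proof of Theorem \ref{main:perfect}]
  Suppose that $X = \Cantor$ and $R$ is thin. As there is a Cantor set of
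  pairwise $\Ezero$-inequivalent points, condition (2) of Theorem
  \ref{main:nonsmooth} fails, so condition (1) of that theorem holds. We
  can handle the resulting Borel sets one at a time. The countable ones are
  unions of singletons, the others are Borel isomorphic to $\Cantor$, and
  Borel isomorphisms preserve thinness. So we can assume that $\equiv_R$ is
  Borel.

  Lemma \ref{perfect:reflection}, with $C = {\equiv_R}$, and (A) now yield
  $\theta < \omega_1$ and a Borel map $f \colon \Cantor \to 2^\theta$ such
  that
  \begin{equation} \label{linearization}
    x \mathrel{R} y \implies f(x) \lex f(y) \quad \text{and} \quad
    f(x) = f(y) \implies x \mathrel{R} y.
  \end{equation}
  On every $R$-chain, $f$ is a reduction of $R$ to $\lex$. It therefore
  suffices to cover $\Cantor$ by $\aleph_1$ chains that are $\bSigma^1_2$.

  Fix a real $a$ coding $T$, $f$, and an enumeration of $\theta$. By
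  Shoenfield's theorem, in every $\Coll_\alpha$-extension of $L[a]$, the
  tree $T$ defines a thin quasi-order satisfying (\ref{linearization}).
  Working there, apply Lemma \ref{perfect:reflection} with
  $D = \{(x,y) \in R_\alpha \mid f(x) \lex f(y)\}$, and apply (B) to the
  resulting quasi-order $S$. We obtain Borel sets $B_k$ covering $\Cantor$
  such that
  \begin{equation} \label{chains}
    \forall x, y \in B_k \ (f(x) \lex f(y) \implies
    x \mathrel{R_\alpha} y).
  \end{equation}
  Indeed, if $f(x) = f(y)$, then $x \mathrel{R} y$, and if $f(x)$ is
  strictly below $f(y)$, then $y \mathrel{S} x$ fails, so
  $x \mathrel{S} y$. Let $(\dot{B}_{\alpha,k})_{k \in \N}$ be the least
  names in $L[a]$ for Borel codes of sets that are forced to cover
  $\Cantor$ and satisfy (\ref{chains}). These properties are $\Pi^1_1$, so
  they are also forced over $V$.

  Given a real $x$, let $p_{x,\alpha}$ be the $<_L$-least condition $p$ for
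  which there exists $k$ with $p \Vdash_\alpha x \in \dot{B}_{\alpha,k}$.
  For $k \in \N$ and $\xi < \theta$, set $u = f(x) \res \xi$, and let
  $\dot{z}^{k,\xi}_{x,\alpha}$ be the least sequence name in $L[a,u]$ for
  which the following $\Pi^1_1$ statement is forced: if the set
  \[
    I = \{w \in \dot{B}_{\alpha,k} \mid f(w) \text{ extends } u \cat (0)\}
  \]
  is non-empty, then the terms of the sequence lie in $I$ and their images
  are $\lex$-cofinal in $f(I)$. Such a name exists because $\theta$ is
  countable in $L[a]$, so that $2^\theta$ has no strictly increasing
  $\omega_1$-sequences in the extension. The name depends on $x$ only
  through $f(x) \res \xi$.

  Use $a$ to enumerate the pairs $(k,\xi)$, and apply Proposition
  \ref{interpolation:main}. Let $Y$ be one of the resulting sets, with
  associated $\alpha$, $\lambda$, and $p$. As before, $Y$ is the union of
  the $\bSigma^1_2$ sets
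  $Y_k = \{x \in Y \mid p \Vdash_\alpha x \in \dot{B}_{\alpha,k}\}$. We will
  show that each $Y_k$ is an $R$-chain.

  Suppose that $x, y \in Y_k$ and $f(x) \lex f(y)$. If $f(x) = f(y)$, then
  $x \mathrel{R} y$ by (\ref{linearization}). Otherwise, let $\xi$ be the
  first coordinate at which they differ, so that $f(x)(\xi) = 0$ and
  $f(y)(\xi) = 1$. As $f(x) \res \xi = f(y) \res \xi$, the index $(k,\xi)$
  satisfies (a). Now $p$ forces that $x \in I$. It therefore forces that the
  terms of $\dot{z}^{k,\xi}_{x,\alpha}$ lie in $\dot{B}_{\alpha,k}$, that
  the image of some term is at least $f(x)$, and that the images of all
  terms are below $f(y)$. Hence (\ref{chains}) yields (b) and (c), so
  $x \mathrel{R} y$.
\end{proof}

\section{Generalizations and limitations} \label{generalizations}

The fact that $R$ is Borel on each chain in Theorem \ref{main:perfect}
allows us to treat a class containing both the analytic and the co-analytic
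quasi-orders. Suppose that $R$ is a thin quasi-order on a Polish space that
is the intersection of an analytic quasi-order $Q$ with a co-analytic set.
Then $Q$ is thin, so the space is a union of $\aleph_1$ Borel sets on which
$Q$ is Borel. On each of these sets, $R$ is co-analytic, so the main theorem
of \cite{MV} covers it by countably many Borel $R$-chains. Thus the space is
a union of $\aleph_1$ Borel $R$-chains.

Theorem \ref{main:perfect} cannot be extended to $\bPi^1_2$ quasi-orders.
Add $\aleph_2$ Cohen reals to $L$, and identify two reals if they are equal
or both non-constructible. This $\Pi^1_2$ equivalence relation has
$\aleph_1 < \cont$ classes, so it is thin. The constructible reals are
non-meager in every non-empty open set, so every Borel chain is meager, and
$\aleph_1$ meager sets do not cover $\Cantor$ in this model. The same
argument shows that the non-constructible reals form an $\aleph_2$-Borel set
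that is not a union of $\aleph_1$ Borel sets.

Nor can it be extended to $\bSigma^1_2$ quasi-orders. In the iterated Sacks
extension of $L$, the constructibility degrees of reals are well-ordered in
type $\omega_2$ (see \cite{Groszek}). So equiconstructibility is a
$\Sigma^1_2$ equivalence relation that is not covered by $\aleph_1$ chains.
To see that it is thin, suppose that $\pi \colon \Cantor \to \Cantor$ is a
continuous injection with code $b$, and fix distinct reals $c_0$ and $c_1$
of the same degree strictly above that of $b$. Then
$L[b,\pi(c_i)] = L[c_i]$, so the linearity of the degrees ensures that
$\pi(c_i)$ has the same degree as $c_i$. Hence $\pi(c_0)$ and $\pi(c_1)$ are
equiconstructible.

Finally, the first case of the proof of Theorem \ref{amalgamation:main}
uses a subset of $\omega_1$ as a parameter. We do not know whether a real
parameter always suffices. For this reason, our arguments do not decide
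whether the $\bDelta^1_2$ form of the Hjorth--Kechris dichotomy is provable
in $\ZFC$.

\end{document}
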